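\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\FOt}{\mathrm{FO}^2}
\newcommand{\FOp}{\mathrm{FO}^{2+}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tF}{\mathsf{F}}
\newcommand{\tG}{\mathsf{G}}
\newcommand{\tP}{\mathsf{P}}
\newcommand{\tH}{\mathsf{H}}
\newcommand{\tX}{\mathsf{X}}
\newcommand{\tY}{\mathsf{Y}}
\newcommand{\win}[1]{\langle #1\rangle}

\title{Lyndon's theorems for two-variable logic\\ on finite words}
\author{Claude}
\date{Autonomous unpublished manuscript}

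\begin{document}
\maketitle

\begin{abstract}
A language of finite words is monotone if it is closed under enlarging the unary predicates that label the positions. Kuperberg and Moreau conjectured that every monotone language definable in two-variable logic $\FOt$ is definable in its negation-free fragment $\FOp$, and that $\FOp$-definability of a regular language is decidable. We settle both parts for both standard signatures. Without the successor relation, the whole conjecture is true, and $\FOt[<]$-sentences even have Lyndon interpolation over finite words. With successor, the first part is false: a monotone $\FOt[<,S]$-sentence with one unary predicate has no positive equivalent with any number of variables. The second part nevertheless remains true. The affirmative results come from a bisimulation product construction for words, which also gives $\FOp=\Sigma_2^+\cap\Pi_2^+$ in both signatures.
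\end{abstract}

\section{Introduction}

In first-order logic, monotone properties can be expressed without negation. More precisely, fix some predicate symbols and call a sentence
\begin{itemize}
\item \emph{monotone} if enlarging these predicates never makes it false;
\item \emph{positive} if these predicates do not occur under negation.
\end{itemize}
Lyndon deduced from his interpolation theorem that the two notions agree up to equivalence~\cite{Lyn59a,Lyn59b}. Over finite structures they differ, as shown by Ajtai and Gurevich~\cite{AG87} and, more simply, by Stolboushkin~\cite{Sto95}. Kuperberg~\cite{Kup23} proved that they differ already over finite words. He also proved that it is undecidable whether a regular language is definable in positive first-order logic $\FO^+$.

Over words, three variables suffice both for $\FO$ and for $\FO^+$~\cite{KM24}, so the case that remains is that of two variables. Here the successor relation $S$ is not definable from the order, and there are two logics, $\FOt[<]$ and $\FOt[<,S]$. Kuperberg and Moreau~\cite{KM24} found a counterexample to Lyndon's theorem with one predicate, and another one in $\FOt$ with ``between'' predicates. In the other direction, they showed that the monotone $\FOt[<]$-languages are those in $\Sigma_2^+[<]\cap\Pi_2^+[<]$. Such languages thus have positive definitions, but possibly with more variables. They stated the following two conjectures~\cite[Conjecture 43]{KM24}:
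\begin{itemize}
\item every monotone $\FOt$-definable language is $\FOp$-definable;
\item it is decidable whether a regular language is $\FOp$-definable.
\end{itemize}
The later version of that work, joint with Iosti~\cite{IKM25}, shows that the analogue of the first statement fails for $\FOt$ without quantifier alternation.

We resolve both conjectures in both signatures.
\begin{itemize}
\item The first conjecture holds for $\FOt[<]$ (Theorem~\ref{t:lpp}). Moreover, $\FOt[<]$-sentences have Lyndon interpolation over finite words (Theorem~\ref{t:lip}).
\item It fails for $\FOt[<,S]$. Over $A=\{0<1\}$, the monotone language $(1AA)^*11A^*$ is definable in $\FOt[<,S]$, but not even in $\FO^+$ (Theorem~\ref{t:counter}). This strengthens the counterexamples of~\cite{Kup23,KM24}.
\item The second conjecture holds in both signatures (Theorem~\ref{t:dec}). With successor it cannot be derived from the first. We derive it from the equality $\FOp=\Sigma_2^+\cap\Pi_2^+$ (Corollary~\ref{c:delta}), a positive version of the theorem of Th\'erien and Wilke~\cite{TW98}.
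\end{itemize}

Our method comes from Dvorkin's work on propositional modal logics~\cite{Dvo26}. If no positive formula separates two properties, then there is a directed bisimulation, in the sense of~\cite{KdR97}, from a model of the first to a model of the second. Dvorkin converts such a bisimulation into an increase of the valuation on a single frame. He does this either by thinning it to a zigzag-free relation~\cite[Section 4.3]{Dvo26}, or by taking the relation itself as the frame, which is the bisimulation product of Marx~\cite{Mar95} (see~\cite[Section 5]{Dvo26}).

The difficulty for words is that a bisimulation product of linear orders need not be linear. Indeed, positivity fails in the modal logics $\mathrm{K4.3}$ and $\mathrm{S4.3}$ of linear frames~\cite[Section 4.2]{Dvo26}. We show that a \emph{two-way} bisimulation can be thinned, by following leftmost partners, to a single path that serves as a product (Theorem~\ref{t:product}).

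\section{Preliminaries}

\subsection{Words and formulas}

An \emph{ordered alphabet} is a finite set $A$ with a preorder $\le$. It is \emph{discrete} if $\le$ is equality. We write $A^\op$ for $A$ with the reversed preorder. Languages are subsets of $A^+$; the empty word could be treated separately using the positive sentences $\exists x\,\top$ and $\forall x\,\bot$.

The \emph{positions} of a word $u$ are $1,\dots,|u|$, and $u(x)$ is its letter at $x$. For all other integers $x$ we put $u(x)=\#$, where $\#$ is a new symbol comparable only with itself. We write $u[x,x']$ for $u(x)\cdots u(x')$. Words of equal length are compared letterwise, and $v$ is \emph{above} $u$ if $u\le v$. A language is \emph{monotone} if it is upward closed.

Let $\sigma$ be one of the signatures $\{<\}$ and $\{<,S\}$, where $S(x,y)$ means $y=x+1$. A \emph{numerical literal} is an atomic formula of $\sigma\cup\{=\}$ or its negation.

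\begin{definition}
\emph{Positive formulas} over $A$ are built using $\wedge,\vee,\exists,\forall$ from $\top$, $\bot$, numerical literals, and atoms $U(x)$, where $U\subseteq A$ is upward closed. The atom $U(x)$ says that the letter at $x$ lies in $U$. Positive formulas form the logic $\FO^+$. Those with only two (reusable) variables form $\FOp[\sigma]$. The prenex ones with prefixes $\exists^*\forall^*$ and $\forall^*\exists^*$ form $\Sigma_2^+[\sigma]$ and $\Pi_2^+[\sigma]$.
\end{definition}

If $A$ is the power set of a set of unary predicates, ordered by inclusion, these are the logics of~\cite{Kup23,KM24}. Replacing the preorder of $A$ by the discrete one gives the usual logics with negation, such as $\FOt[\sigma]$. The negation of a positive formula over $A$ is equivalent to a positive formula over $A^\op$ with the quantifiers exchanged. We refer to this as \emph{duality}.

\subsection{Windows and tense formulas}

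For $r\ge0$, the \emph{$r$-window} of $u$ at a position $x$ is $u\win{x}_r=u[x-r,x+r]$. The atoms of the tense logic $\TL_r$ are the upward closed sets $U\subseteq(A\cup\{\#\})^{2r+1}$, and $U$ is true at $x$ if $u\win{x}_r\in U$. In particular, $\top$ and $\bot$ are atoms. Formulas are built using $\wedge$, $\vee$, and the strict operators $\tF$ (at some later position), $\tG$ (at all later positions), $\tP$ (at some earlier position), and $\tH$ (at all earlier positions). A formula \emph{defines} the set of words in which it is true at position $1$.

The next lemma is a variant of the translation of Etessami, Vardi and Wilke~\cite{EVW02}, whose positive form is given in~\cite{KM24}.

\begin{lemma}\label{l:tl}
A language is definable in $\FOp[<]$ iff it is definable in $\TL_0$. It is definable in $\FOp[<,S]$ iff it is definable in $\TL_r$ for some $r$.
\end{lemma}

\begin{proof}
An atom of $\TL_r$ is a positive combination of conditions $u(x+d)\ge a$ and $u(x+d)=\#$ with $|d|\le r$. These are expressible in $\FOp[<,S]$, and without $S$ if $r=0$. The tense operators and the first position are expressible in $\FOp[<]$. This gives the implications from right to left.

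For the converse, let $\tX\chi$ mean that the next position exists and satisfies $\chi$, and let $\tY$ be the mirror image of $\tX$. Up to equivalence, $\bigcup_r\TL_r$ is closed under $\tX$. Indeed, $\tX$ commutes with $\wedge$ and $\vee$, takes atoms of $\TL_r$ to atoms of $\TL_{r+1}$, and satisfies
\begin{align*}
\tX\tF\chi&\equiv\tF\tX\chi, &
\tX\tG\chi&\equiv\tF\top\wedge\tG(\tG\bot\vee\tX\chi),\\
\tX\tP\chi&\equiv\tF\top\wedge(\chi\vee\tP\chi), &
\tX\tH\chi&\equiv\tF\top\wedge\chi\wedge\tH\chi.
\end{align*}
The same holds for $\tY$.

We translate formulas with at most one free variable by induction on quantifier depth. By duality, it suffices to treat $\exists y\,\psi(x,y)$. Here $\psi$ is a positive combination of numerical literals and formulas with at most one free variable. Put it in disjunctive normal form, and move the formulas in $x$ outside the quantifier. Then distinguish the cases $y<x-1$, $y=x-1$, $y=x$, $y=x+1$, $y>x+1$, each of which decides all numerical literals. The result is a positive combination of formulas $\tY\tP\chi$, $\tY\chi$, $\chi$, $\tX\chi$, $\tX\tF\chi$ with $\chi$ already translated. Without $S$, the cases $y<x$, $y=x$, $y>x$ suffice, and they give $\tP\chi$, $\chi$, $\tF\chi$.
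\end{proof}

\subsection{Directed bisimulations}

Given words $u,v$ and $R\ge0$, we define relations $Z_0\supseteq Z_1\supseteq\cdots$ between their positions. Let
\[
Z_0=\{(x,y)\mid u\win{x}_R\le v\win{y}_R\},
\]
and let $Z_{i+1}$ consist of the pairs $(x,y)\in Z_i$ that satisfy
\begin{itemize}
\item (zig): for each $x'>x$ there is $y'>y$ with $(x',y')\in Z_i$, and likewise with $<$ in place of $>$;
\item (zag): for each $y'>y$ there is $x'>x$ with $(x',y')\in Z_i$, and likewise with $<$ in place of $>$.
\end{itemize}
If $(x,y)\in Z_i$, we call $x$ and $y$ \emph{$i$-partners}. We write $u\preceq_{R,n}v$ if every position of each word has an $n$-partner.

\begin{lemma}\label{l:char}
For all $R,n$ and every language $K$, there is a $\TL_R$-definable language $L\supseteq K$ such that each $v\in L$ satisfies $u\preceq_{R,n}v$ for some $u\in K$.
\end{lemma}

\begin{proof}
Let $\Phi_i$ be the set of $\TL_R$-formulas of operator depth at most $i$. It is finite up to equivalence. We claim that $(x,y)\in Z_i$ whenever all formulas of $\Phi_i$ true at $x$ in $u$ are true at $y$ in $v$.

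For $i=0$, use the atom consisting of all windows above $u\win{x}_R$. For the step to $i+1$, let $x'>x$, and let $\chi$ be the conjunction of the formulas of $\Phi_i$ true at $x'$. Then $\tF\chi$ holds at $x$, hence at $y$, which gives (zig). For $y'>y$, let $\chi$ be the disjunction of the formulas of $\Phi_i$ false at $y'$. Then $\tG\chi$ fails at $y$, hence at $x$, which gives (zag). Earlier positions are treated symmetrically.

Let $\chi_u$ be the conjunction of the formulas of $\Phi_{n+1}$ true at position $1$ of $u$, and define $L$ by $\bigvee_{u\in K}\chi_u$. If $v$ satisfies $\chi_u$, then $(1,1)\in Z_{n+1}$, so $u\preceq_{R,n}v$.
\end{proof}

\section{Basic facts about stable languages}

\subsection{Markings and covers}

A \emph{marking} of $u$ is a set $M$ of its positions, called \emph{marks}. A \emph{gap} is a maximal interval of unmarked positions. We write $x\prec x'$ if $x<x'$ or if $x$ and $x'$ lie in the same gap. This relation is transitive. In modal terms, it is a linear frame whose clusters are the gaps and whose irreflexive points are the marks.

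\begin{definition}
A word $w\in A^+$ is an \emph{upper $r$-cover} of $(u,M)$ if there is a map $\pi$ from the positions of $w$ to those of $u$ such that
\begin{itemize}
\item (win): $u\win{\pi(z)}_r\le w\win{z}_r$ for all $z$;
\item (ord): $\pi(z)\prec\pi(z+1)$ for all $z<|w|$;
\item (onto): every mark is a value of $\pi$.
\end{itemize}
A language $L$ is \emph{upward $r$-stable} if there is $k$ such that each $u\in L$ has a marking $M$ with $|M|\le k$ for which all upper $r$-covers of $(u,M)$ lie in $L$. \emph{Lower covers} and \emph{downward stability} are the same notions over $A^\op$.
\end{definition}

We will use the following immediate facts without reference.
\begin{itemize}
\item Each mark has exactly one preimage. Positions before (after) this preimage are mapped to positions before (after) the mark.
\item Adjacent marks have adjacent preimages.
\item A cover remains a cover if we decrease $r$ or remove marks. In particular, $r$-stability implies $(r+1)$-stability.
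\item Every word above $u$ is an upper $r$-cover of $(u,M)$. So upward stable languages are monotone.
\end{itemize}

\subsection{Stability and definability}

The next proof marks extremal occurrences of subformulas, as is usual in small model constructions for two-variable and tense logics (cf.~\cite{EVW02}).

\begin{proposition}\label{p:stable}
Every $\TL_r$-definable language is upward $r$-stable.
\end{proposition}

\begin{proof}
Let $\varphi$ be true at position $1$ of $u$. Mark this position. For each subformula $\psi$ of $\varphi$, also mark the first and last positions where $\psi$ is true and the first and last positions where it is false, if they exist. The number of marks is bounded in terms of $\varphi$.

Let $w$ be an upper $r$-cover via $\pi$. We show by induction that a subformula true at $\pi(z)$ in $u$ is true at $z$ in $w$. This suffices, because $\pi(1)=1$. Atoms are preserved by (win), and the cases of $\wedge$ and $\vee$ are clear.

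Let $\tF\psi$ hold at $\pi(z)$. The last position satisfying $\psi$ is a mark greater than $\pi(z)$. Its preimage is greater than $z$ and satisfies $\psi$ by induction.

Let $\tG\psi$ hold at $\pi(z)$, and let $z'>z$. If $\psi$ fails somewhere in $u$, then its last failure is a mark $m\le\pi(z)$. The preimage of $m$ is at most $z$, so $\pi(z')>m$. In any case $\psi$ holds at $\pi(z')$, hence at $z'$. The operators $\tP$ and $\tH$ are symmetric.
\end{proof}

\begin{proposition}\label{p:sigma}
A language is $\Sigma_2^+[<]$-definable iff it is upward $0$-stable. It is $\Sigma_2^+[<,S]$-definable iff it is upward $r$-stable for some $r$.
\end{proposition}

\begin{proof}
($\Leftarrow$). A word is an upper $r$-cover of $(u,M)$ iff it has positions $z_1<\dots<z_{|M|}$ with the following two properties. Their windows are above those of the corresponding marks. Every other position has a window above some window from the corresponding, possibly empty, interval of unmarked positions of $u$. For $|M|\le k$ there are finitely many conditions of this form, and a stable language is defined by a disjunction of some of them.

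For $r=0$, each condition is a $\Sigma_2^+[<]$-sentence. For $r>0$, quantify existentially over the first and last positions too; that they are first and last is a universal statement. With these parameters, $w(z+d)\ge a$ and $w(z+d)=\#$ are expressed by universal positive formulas. So each condition is a $\Sigma_2^+[<,S]$-sentence.

($\Rightarrow$). An existential positive sentence is equivalent to a finite disjunction of statements of the following form: there are $z_1<\dots<z_j$ with letters in given upward closed sets and, if $S\in\sigma$, with given truth values of $S(z_i,z_{i+1})$. Such statements can be written with two variables. By duality, universal positive sentences are also expressible in $\FOp[\sigma]$.

Let $L$ be defined by $\exists x_1\dots x_p\,\forall\bar y\,\theta$ with $\theta$ quantifier-free. Extend each letter by a subset of the set of \emph{labels} $\{1,\dots,p\}$, with the discrete preorder on the new component. Let $L'$ be defined by the universal positive sentence
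\[
\forall x_1\dots x_p\,\forall\bar y\,\Bigl(\theta\vee\bigvee_{j}\text{``$x_j$ does not carry the label $j$''}\Bigr).
\]
By Lemma~\ref{l:tl} and Proposition~\ref{p:stable}, $L'$ is upward $r$-stable for some $r$, with $r=0$ if $S\notin\sigma$.

Given $u\in L$, label a tuple of witnesses to obtain $u'\in L'$. Take the marking of $u'$ given by stability, and add all positions at distance at most $r$ from a witness. Let $w$ be an upper $r$-cover of $u$ with this marking, via $\pi$. Label the preimages of the witnesses to obtain $w'$. Adjacent marks have adjacent preimages, so the labels occur in the same places in $w'\win{z}_r$ and in $u'\win{\pi(z)}_r$. Thus $w'$ is an upper $r$-cover of the marked word $u'$. Hence $w'\in L'$ and $w\in L$.
\end{proof}

\section{Bisimulation products of words}

\subsection{Leftmost partners}

Suppose that $u\preceq_{R,n}v$. For $i\le n$ and a position $y$ of $v$, let $g_i(y)$ be the least $i$-partner of $y$. It is nondecreasing in $i$.

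\begin{lemma}\label{l:left}
Let $y,y'$ be positions of $v$, let $i,i'\le n$, and let $\delta\ge1$.
\begin{enumerate}
\item If $y+\delta\le y'$ and $i+\delta\le i'$, then $g_i(y)+\delta\le g_{i'}(y')$.
\item If $i+\delta<i'$ and $g_{i'}(y)+\delta\le x<g_i(y')$, then $x$ has a $0$-partner $y''$ with $y+\delta\le y''<y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). If $y<y'$, then (zag) at the pair $(g_{i+1}(y'),y')$ gives $g_i(y)<g_{i+1}(y')$. Apply this $\delta$ times along $y<y+1<\dots<y+\delta-1<y'$.

(ii). Start at the pair $(g_{i'}(y),y)$ and apply (zig) along $\delta$ increasing positions of $u$, the last of which is $x$. We obtain an $(i+1)$-partner $y''\ge y+\delta$ of $x$. If $y''\ge y'$, then $g_i(y')\le g_{i+1}(y'')\le x$, a contradiction.
\end{proof}

\subsection{Construction of the product}

\begin{theorem}\label{t:product}
For all $r,k$ there are $R,n$, with $R=0$ if $r=0$, such that the following holds. If $u\preceq_{R,n}v$, and $M,N$ are markings of $u,v$ with at most $k$ marks each, then some word $w$ is both an upper $r$-cover of $(u,M)$ and a lower $r$-cover of $(v,N)$.
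\end{theorem}

The plan is to match the marks of $v$ with leftmost partners of decreasing ranks. If two consecutive partners come in the right order, we copy the part of $u$ between them. Otherwise they turn out to lie in one gap of $u$, and we copy a part of $v$.

\begin{proof}
Increasing $k$ by two, we may assume that $1,|v|\in N$. Put
\begin{gather*}
d=2rk,\qquad R=d+r,\qquad c=d+2,\qquad \ell=(k+1)c,\\
b=2k^2(d+1)+1,\qquad n=b\ell.
\end{gather*}

\emph{Step 1: intervals in $v$.} Enclose each mark of $v$ in an interval of $\min(2r+1,|v|)$ positions, and merge intervals that intersect. We obtain disjoint intervals
\[
[s_1,t_1]<\dots<[s_m,t_m],\qquad m\le k,\quad s_1=1,\quad t_m=|v|,
\]
whose union contains $N$. The numbers $d_j=t_j-s_j$ are at most $d$. If $m>1$, they are at least $2r$.

\emph{Step 2: intervals in $u$.} Let $M'$ be the set of positions $x$ such that $[x,x+d]$ meets $M$. Then $M\subseteq M'$ and $|M'|\le k(d+1)$. For fixed $j$, consider the intervals
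\[
[g_{a\ell}(s_j),\,g_{(a+1)\ell}(s_j)],\qquad 0\le a<b.
\]
A position belongs to at most two of those that are not singletons. Since $b>2m|M'|$, we can choose $a$ so that, for $\lambda=a\ell$ and $\mu=(a+1)\ell$,
\begin{equation}\label{e:stab}
\text{each } J_j=[g_\lambda(s_j),g_\mu(s_j)]\text{ is a singleton or is disjoint from }M'.
\end{equation}
For $1\le j\le m$, put
\[
i_j=\mu-jc,\qquad x_j=g_{i_j}(s_j),\qquad x_j'=x_j+d_j.
\]
Then $\lambda+c\le i_j\le\mu-c$, so $x_j\in J_j$. Since $(x_j,s_j)\in Z_0$ and $R\ge d_j+r$,
\begin{equation}\label{e:align}
u[x_j-r,\,x_j'+r]\le v[s_j-r,\,t_j+r].
\end{equation}
In particular, $x_j'$ is a position of $u$. We have $x_1=1$ by (zig). Also $x_m'=|u|$: this follows from~\eqref{e:align} if $r>0$, and from (zig) if $r=0$.

\emph{Step 3: consecutive intervals.} Call $j<m$ \emph{forward} if $x_j'<x_{j+1}$, and \emph{backward} otherwise. We claim the following.
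\begin{itemize}
\item[(F)] If $j$ is forward, each $x$ with $x_j'<x<x_{j+1}$ has a $0$-partner $y$ with $t_j<y<s_{j+1}$.
\item[(B)] If $j$ is backward, a single gap of $(u,M)$ contains $x_j'$, $x_{j+1}$, and a $0$-partner of each $y$ with $t_j<y<s_{j+1}$.
\end{itemize}
Let $\delta=d_j+1$, so that $\delta<c=i_j-i_{j+1}$. Then (F) is Lemma~\ref{l:left}(ii).

Let $j$ be backward. Since $s_j+\delta\le s_{j+1}$, Lemma~\ref{l:left}(i) gives the two outer inequalities in
\[
g_\lambda(s_j)+d_j<x_{j+1}\le x_j+d_j<g_\mu(s_{j+1}).
\]
Hence $g_\lambda(s_j)<x_j$ and $x_{j+1}<g_\mu(s_{j+1})$. By~\eqref{e:stab}, both $J_j$ and $J_{j+1}$ are disjoint from $M'$. In particular $x_j\notin M'$, so $[x_j,x_j']$ contains no mark. As $x_{j+1}\le x_j'$, we have
\[
[g_\lambda(s_j),g_\mu(s_{j+1})]\subseteq J_j\cup[x_j,x_j']\cup J_{j+1}.
\]
So the interval on the left lies in one gap. It contains $x_j'$ and $x_{j+1}$. By Lemma~\ref{l:left}(i), it also contains $g_{\lambda+1}(y)$ whenever $s_j<y<s_{j+1}$. This proves (B).

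\emph{Step 4: the word.} Let $w=D_1E_1D_2\cdots E_{m-1}D_m$, where
\[
E_j=\begin{cases}
u[x_j'+1,\,x_{j+1}-1]&\text{if $j$ is forward},\\
v[t_j+1,\,s_{j+1}-1]&\text{if $j$ is backward}.
\end{cases}
\]
The words $E_j$ may be empty. The word $D_j$ has length $d_j+1$, and each of its letters is copied from the same place in $u[x_j,x_j']$ or in $v[s_j,t_j]$. The last $r$ letters of $D_j$ and the first $r$ letters of $D_{j+1}$ are copied from $u$ if $j$ is forward, and from $v$ if $j$ is backward. These requirements do not conflict, because $d_j\ge2r$ when $m>1$. All other letters are copied from $u$.

To each position $z$ of $w$ we assign a pair $(\pi_1(z),\pi_2(z))$.
\begin{itemize}
\item The positions of $D_j$ get the pairs $(x_j,s_j),(x_j+1,s_j+1),\dots,(x_j',t_j)$.
\item If $j$ is forward, the copy of $x$ in $E_j$ gets $(x,y)$, with $y$ given by (F).
\item If $j$ is backward, the copy of $y$ in $E_j$ gets $(x,y)$, with $x$ given by (B).
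\end{itemize}

\emph{Step 5: verification.} The map $\pi_1$ starts at $1$ and ends at $|u|$. By (B), each of its steps either adds one or stays within a gap. So it satisfies (ord) and cannot skip a mark. The map $\pi_2$ takes all values in the intervals $[s_j,t_j]$, hence all values in $N$. By (F), each of its steps either increases the value or stays within a gap of $(v,N)$. Thus both maps satisfy (ord) and (onto).

It remains to prove that
\[
u\win{\pi_1(z)}_r\le w\win{z}_r\le v\win{\pi_2(z)}_r.
\]
Suppose that $z$ lies in $E_j$. This factor, together with $r$ letters on each side, was copied in one piece from $u$ or from $v$. So $w\win{z}_r$ equals one of the two outer windows, and the inequality follows from $(\pi_1(z),\pi_2(z))\in Z_0$.

Suppose that $z$ lies in $D_j$. The $r$ symbols following $D_j$ in $w$ are either $u[x_j'+1,x_j'+r]$ or $v[t_j+1,t_j+r]$. This is also true for $j=m$, where they are all $\#$. Similarly, the $r$ symbols preceding $D_j$ are $u[x_j-r,x_j-1]$ or $v[s_j-r,s_j-1]$. So $D_j$, together with $r$ symbols on each side, lies between the two sides of~\eqref{e:align}. This gives the required inequality.
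\end{proof}

\subsection{Separation via bisimulation products}

\begin{theorem}\label{t:sep}
Let $K$ be upward $r$-stable, let $K'$ be downward $r$-stable, and suppose that $K\cap K'=\emptyset$. Then some $\FOp[<,S]$-definable language contains $K$ and is disjoint from $K'$. If $r=0$, it can be chosen $\FOp[<]$-definable.
\end{theorem}

\begin{proof}
Let $k$ bound the number of marks for both languages. Take $R,n$ from Theorem~\ref{t:product} and $L\supseteq K$ from Lemma~\ref{l:char}. By Lemma~\ref{l:tl}, $L$ is definable in the required logic. If $v\in L\cap K'$, then $u\preceq_{R,n}v$ for some $u\in K$. Applying Theorem~\ref{t:product} to the markings of $u$ and $v$ given by stability, we obtain a word in $K\cap K'$, a contradiction.
\end{proof}

\begin{corollary}\label{c:delta}
For every ordered alphabet and both signatures $\sigma$, the following conditions on a language $L$ are equivalent:
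\begin{enumerate}
\item $L$ is definable in $\FOp[\sigma]$;
\item $L$ is definable in both $\Sigma_2^+[\sigma]$ and $\Pi_2^+[\sigma]$;
\item $L$ is upward $r$-stable and $A^+\setminus L$ is downward $r$-stable for some $r$, with $r=0$ if $S\notin\sigma$.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma~\ref{l:tl}, Proposition~\ref{p:stable}, and duality give (i)~$\Rightarrow$~(iii). Theorem~\ref{t:sep} gives the converse. Proposition~\ref{p:sigma} and duality give (ii)~$\Leftrightarrow$~(iii).
\end{proof}

For discrete alphabets, (i)~$\Leftrightarrow$~(ii) is the theorem of Th\'erien and Wilke~\cite{TW98}.

\section{Monotonicity vs positivity with two variables}

\subsection{Lyndon's theorems without successor}

In view of Proposition~\ref{p:sigma}, the next lemma corresponds to the results of~\cite{KM24} on $\Sigma_2^+[<]$. It is the only step that has no analogue with successor.

\begin{lemma}\label{l:closure}
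Let $L$ be $\FOt[<]$-definable. For every preorder on $A$, the upward closure of $L$ is upward $0$-stable, and its downward closure is downward $0$-stable.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:tl} and Proposition~\ref{p:stable}, $L$ is $0$-stable for the discrete preorder. Let $u\ge u_0\in L$, and let $M$ be the corresponding marking of $u_0$. Suppose that $w$ is an upper $0$-cover of $(u,M)$ via $\pi$. The word $w_0$ given by $w_0(z)=u_0(\pi(z))$ is a $0$-cover of $(u_0,M)$ for the discrete preorder. So $w_0\in L$, and clearly $w_0\le w$. The second claim is the first one for $A^\op$.
\end{proof}

\begin{theorem}\label{t:lpp}
A language is definable in $\FOp[<]$ iff it is monotone and definable in $\FOt[<]$.
\end{theorem}

\begin{proof}
The implication from left to right is clear. Conversely, a monotone language is its own upward closure, and its complement is its own downward closure. Apply Lemma~\ref{l:closure} to both, and then Corollary~\ref{c:delta}.
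\end{proof}

For a sentence $\varphi$ with unary predicates, let $\mathrm{lits}(\varphi)$ be the set of literals $P$ and $\neg P$, with $P$ unary, that occur in its negation normal form. The use of $<$ and $=$ is not restricted.

\begin{theorem}\label{t:lip}
Let $\varphi,\psi$ be $\FOt[<]$-sentences such that $\varphi\models\psi$ over finite words. Then there is an $\FOt[<]$-sentence $\iota$ with $\mathrm{lits}(\iota)\subseteq\mathrm{lits}(\varphi)\cap\mathrm{lits}(\psi)$ such that $\varphi\models\iota\models\psi$ over finite words.
\end{theorem}

\begin{proof}
Let $A$ be the power set of the set of predicates involved, and let $\tau=\mathrm{lits}(\varphi)\cap\mathrm{lits}(\psi)$. Put $a\le a'$ if every literal of $\tau$ true in $a$ is true in $a'$. Every upward closed subset of $A$ is then defined by a positive combination of literals from $\tau$.

Let $K$ be the upward closure of the set of models of $\varphi$, and let $K'$ be the downward closure of the set of models of $\neg\psi$. By Lemma~\ref{l:closure} and Theorem~\ref{t:sep}, it suffices to show that $K\cap K'=\emptyset$.

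Otherwise there are $u\le v$ with $u\models\varphi$ and $v\not\models\psi$. As in~\cite[Section 5.2]{Dvo26}, we define an intermediate valuation $w$ on the same positions. Fix a position and a predicate. If $u$ and $v$ agree there, keep the common value. If they disagree, the literal that is true in $u$ and false in $v$ is not in $\tau$. Take the value from $u$ if this literal is in $\mathrm{lits}(\varphi)$, and from $v$ otherwise. Then passing from $u$ to $w$ preserves the literals of $\varphi$, and passing from $w$ to $v$ preserves those of $\psi$. Hence $w\models\varphi$, so $w\models\psi$, and so $v\models\psi$, a contradiction.
\end{proof}

\subsection{A counterexample with successor}

Let $A=\{0<1\}$, which corresponds to one unary predicate. Consider the monotone language
\[
L_0=(1AA)^*11A^*.
\]

\begin{lemma}\label{l:def}
$L_0$ is definable in $\FOt[<,S]$.
\end{lemma}

\begin{proof}
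Taking the shortest prefix in $(1AA)^*11$, we see that $L_0=(10A)^*11A^*$. The following properties are expressible with two variables:
\begin{itemize}
\item $\alpha(x)$: the factor $10$ starts at $x$;
\item $\beta(x)$: the factor $11$ starts at $x$;
\item $\gamma(x)$: either $x$ is the first position, or the factor $10$ starts at $x-3$.
\end{itemize}
We claim that $L_0$ is defined by
\[
\exists x\,\bigl(\beta(x)\wedge\gamma(x)\wedge\forall y\,(y<x\wedge\alpha(y)\to\gamma(y))\bigr).
\]
If $x$ is a witness, then descending from $x$ in steps of three we reach the first position, and we find the factor $10$ after each step. So the word lies in $(10A)^*11A^*$.

Conversely, for a word in $(10A)^j11A^*$, take $x=3j+1$. The factor $10$ cannot start at $y<x$ if $y\equiv2\pmod 3$, because the letter at $y$ is $0$. It cannot start there if $y\equiv0\pmod 3$, because the next letter is $1$. The remaining positions $y\le x$ satisfy $\gamma$.
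\end{proof}

The next argument uses the idea behind Kuperberg's counterexample~\cite{Kup23}: one word lies above two different shifts of another.

\begin{lemma}\label{l:undef}
$L_0$ is not definable in $\FO^+$.
\end{lemma}

\begin{proof}
Suppose that a positive sentence of quantifier depth $q$ defines $L_0$. Since the number of variables is unrestricted, we may assume that $S$ does not occur in it. For $j=2^q$, let
\[
u=(100)^j11\in L_0,\qquad v=(101)^j1\notin L_0.
\]
If $v(y)=0$, then $u(y)=u(y+1)=0$. So $u(x)\le v(y)$ for all pairs of positions of the forms $(y,y)$ and $(y+1,y)$.

It suffices to show that Duplicator can preserve the order for $q$ rounds of the Ehrenfeucht--Fra\"iss\'e game using only such pairs. The usual induction then shows that every positive sentence of depth $q$ true in $u$ is true in $v$, a contradiction.

With $i$ rounds left, Duplicator keeps integers $0\le a<b\le|v|+1$ such that $b-a\ge2^i$ and each pair played is $(y,y)$ with $y\le a$ or $(y+1,y)$ with $y\ge b$. Such pairs preserve order and equality. Initially $a=0$ and $b=|v|+1$. For the next round, let $c=\lfloor(a+b)/2\rfloor$. If Spoiler picks a position at most $c$ in either word, Duplicator completes a pair $(y,y)$ and replaces $a$ by $c$. Otherwise she completes a pair $(y+1,y)$, in which $y\ge c$, and replaces $b$ by $c$. The invariant is maintained.
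\end{proof}

\begin{theorem}\label{t:counter}
There is an $\FOt[<,S]$-sentence with one unary predicate that is monotone over finite words, but is not equivalent over them to any positive first-order sentence.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{l:def} and~\ref{l:undef}.
\end{proof}

\section{Deciding positive definability}

By Corollary~\ref{c:delta}, it remains to decide stability. We adapt the factorization forest argument for $\Sigma_2[<]$ due to Pin and Weil~\cite{PW97}. For discrete alphabets, $\Sigma_2[<,S]$-definability was shown decidable by Gla\ss er and Schmitz~\cite{GS08}; see also~\cite{KKL11}.

Fix a regular language $L\subseteq A^+$ and a morphism $h$ from $A^*$ onto a finite monoid that recognizes $L$. For words $s,t$, write $s\sqsubseteq t$ if $psq\in L$ implies $ptq\in L$ for all $p,q\in A^*$. This preorder is compatible with concatenation, and it can be computed from $h(s)$ and $h(t)$.

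\subsection{An inequality for stable languages}

An \emph{$r$-factor} is a factor of length $2r+1$. Consider the following condition:
\begin{itemize}
\item $(\mathrm I_r)$: $e\sqsubseteq ete$ for all $e,t\in A^+$ such that $h(e)$ is idempotent, $|e|\ge2r+1$, and every $r$-factor of $ete$ is above an $r$-factor of $e$.
\end{itemize}
Identify two nonempty words if they have the same image under $h$ and the same prefixes, suffixes, and factors of length at most $2r+1$. This is a congruence of finite index with a computable quotient. Let $\eta$ be the quotient morphism. The premise and the conclusion of $(\mathrm I_r)$ depend only on $\eta(e)$ and $\eta(t)$. So $(\mathrm I_r)$ is decidable, given $L$ and $r$.

\begin{lemma}\label{l:split}
Let $M_1,M_2$ be markings of $u_1,u_2\in A^+$. Then $u_1u_2$ has a marking with at most $|M_1|+|M_2|+2r+2$ marks whose upper $r$-covers all have the form $w_1w_2$, where $w_i$ is an upper $r$-cover of $(u_i,M_i)$.
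\end{lemma}

\begin{proof}
Keep the given marks. Also mark the last $r+1$ positions of $u_1$ and the first $r+1$ positions of $u_2$, or all positions of a factor if it is shorter. Cut a cover after the preimage of the last position of $u_1$. The covering map $\pi$ sends the two parts $w_1,w_2$ into $u_1,u_2$, and its restrictions satisfy (ord) and (onto).

The new marks are consecutive, and so are their unique preimages. Hence the window at $z$ crosses the cut iff the window at $\pi(z)$ does, and then they cross it at the same place. Replacing the symbols beyond the cut by $\#$ therefore preserves (win).
\end{proof}

\begin{proposition}\label{p:ineq}
$L$ is upward $r$-stable iff it is monotone and satisfies $(\mathrm I_r)$.
\end{proposition}

\begin{proof}
($\Rightarrow$). We already know that $L$ is monotone. Let $k$ bound the number of marks, let $e,t$ satisfy the premise of $(\mathrm I_r)$, and let $peq\in L$. Then $u=pe^{2k+2}q\in L$. In the marking of $u$ given by stability, some two consecutive copies of $e$ lie in one gap. Insert $t$ between them to obtain $w$.

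For the positions of $t$ and the $r$ positions on each side of it, the window is an $r$-factor of $ete$. Map each of these positions to the centre of an $r$-factor of the first of the two copies of $e$ that lies below its window. Map every other position to its original in $u$, which has the same window. This shows that $w$ is an upper $r$-cover, so $w\in L$. Since $h(w)=h(peteq)$, we get $peteq\in L$.

($\Leftarrow$). Say that letters have \emph{height} $0$. A word has height at most $i+1$ if it is a product $u_1\cdots u_m$ of words of height at most $i$, where either $m\le2$ or all $\eta(u_j)$ are the same idempotent. Simon's factorization forest theorem~\cite{Sim90} states that, for any morphism $\eta$ into a finite semigroup, the heights of all nonempty words are bounded.

It therefore suffices to find numbers $k_i$ with the following property: each $u$ of height at most $i$ has a marking with at most $k_i$ marks such that $u\sqsubseteq w$ for all its upper $r$-covers $w$. We use induction on $i$. For a letter, mark its position and use monotonicity. For a product of two words, use Lemma~\ref{l:split}.

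In the remaining case $u=esf$, where $e$ and $f$ have smaller height and $\eta(e)=\eta(s)=\eta(f)$ is idempotent. These three words have the same $r$-factors as their powers, so they have length at least $2r+1$. Mark $e$ and $f$ by induction, and mark the first and last $2r+1$ positions of $s$. Applying Lemma~\ref{l:split} twice, we get a marking of $u$ of bounded size. Each of its upper $r$-covers has the form $e'tf'$, where $e\sqsubseteq e'$, $f\sqsubseteq f'$, and $t$ is an upper $r$-cover of the marked word $s$.

The prefix and suffix of $t$ of length $2r+1$ are above those of $s$. Every $r$-factor of $t$ is a window without $\#$, so it is above an $r$-factor of $s$. Consequently, every $r$-factor of $ete$ is above an $r$-factor of $ese$. The latter is a factor of $e$, since $\eta(ese)=\eta(e)$. Thus $e\sqsubseteq ete$ by $(\mathrm I_r)$. As $h(u)=h(e)=h(f)$, we conclude that $u\sqsubseteq etf\sqsubseteq e'tf'$.
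\end{proof}

\subsection{Bounding the windows}

We bound $r$ by a pumping argument in the spirit of Straubing's delay theorem~\cite{Str85}. For an idempotent $\varepsilon\in h(A^+)$, let $F_\varepsilon$ be the set of words that are above some factor of a word in $h^{-1}(\varepsilon)$. This language is closed under factors and is effectively regular. So we can compute a morphism $\theta$ from $A^*$ into a finite monoid such that $\theta(s)$ determines $h(s)$ and the membership of $s$ in every $F_\varepsilon$. Let $m$ be the size of this monoid.

\begin{lemma}\label{l:bound}
If $(\mathrm I_r)$ holds for some $r$, then $(\mathrm I_{2m})$ holds.
\end{lemma}

\begin{proof}
Let $e,t$ satisfy the premise of $(\mathrm I_{2m})$, and put $\varepsilon=h(e)$. Since $|e|>4m$, a factor of $e\cdot et\cdot e$ of length at most $4m$ is a factor of $ee$ or of $ete$. In both cases it belongs to $F_\varepsilon$.

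Cut $e$ and $et$ into pieces of length between $m$ and $2m$. Each piece has two distinct prefixes with the same image under $\theta$. So it can be pumped to length at least $2r+1$ without changing its image. Let $e_1$ and $t_1$ be the words obtained from $e$ and $et$ by pumping all pieces.

Every $r$-factor of $e_1t_1e_1$ lies within two consecutive pumped pieces. Their product has the same image under $\theta$ as a factor of $e\cdot et\cdot e$ of length at most $4m$. Hence all $r$-factors of $e_1t_1e_1$ belong to $F_\varepsilon$. Since $h^{-1}(\varepsilon)$ is closed under concatenation, there is a single word $e_0\in h^{-1}(\varepsilon)$ such that each of them is above a factor of $e_0$.

Put $e_2=e_1e_0e_1$. Every $r$-factor of $e_2t_1e_2$ is a factor of $e_2$ or of $e_1t_1e_1$, so it is above an $r$-factor of $e_2$. By $(\mathrm I_r)$, we have $e_2\sqsubseteq e_2t_1e_2$. Since $h(e_2)=h(e)$ and $h(e_2t_1e_2)=h(ete)$, this means that $e\sqsubseteq ete$.
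\end{proof}

\begin{theorem}\label{t:dec}
For both $\sigma=\{<\}$ and $\sigma=\{<,S\}$, it is decidable whether a given regular language over a given ordered alphabet is definable in $\FOp[\sigma]$. The same holds for $\Sigma_2^+[\sigma]$ and $\Pi_2^+[\sigma]$.
\end{theorem}

\begin{proof}
Monotonicity is decidable, since the upward closure of a regular language is effectively regular. By Propositions~\ref{p:sigma} and~\ref{p:ineq} and Lemma~\ref{l:bound}, a monotone regular language is definable in $\Sigma_2^+[<]$ iff it satisfies $(\mathrm I_0)$, and in $\Sigma_2^+[<,S]$ iff it satisfies $(\mathrm I_{2m})$. Both conditions are decidable. For $\Pi_2^+[\sigma]$, apply the same procedure to the complement over $A^\op$. For $\FOp[\sigma]$, use Corollary~\ref{c:delta}.
\end{proof}

\section{Open questions}

\begin{itemize}
\item Is it decidable whether two given regular languages can be separated by an $\FOp$-definable language (cf.~Theorem~\ref{t:sep})?
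\item Does Theorem~\ref{t:lpp} extend to formulas with a free variable, or to infinite words?
\item How much longer than a monotone $\FOt[<]$-sentence can its shortest $\FOp[<]$-equivalent be?
\item What is the complexity of $\FOp[<,S]$-definability (cf.~Theorem~\ref{t:dec})?
\end{itemize}

\end{document}
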